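\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cproof}{\noindent{\it Proof of claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\Sone}{S^{\sharp}}

\begin{document}

\title[Growth Rates of Semigroups]{Growth Rates of Semigroups:\\
\vspace{2mm}{\normalsize\rm Wiegold's trichotomy without finiteness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\m S$ be any semigroup whose direct square is finitely generated.
We prove that the least number of generators of $\m S^n$ grows at most
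logarithmically, or linearly, or exponentially with $n$, and we determine
from the structure of $\m S$ which case occurs.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{growth rate} of an algebra $\m A$ is the function $d_{\m A}$
whose value at $n\geq 1$ is the least number of elements needed to generate
the direct power $\m A^n$. The main problem about this function is to find
the ways in which it can grow. In this paper we show that, for semigroups,
nothing lies between logarithmic and linear growth, or between linear and
exponential growth. We begin by recalling what is known.

\subsection{Growth rates of groups}
James Wiegold proved in \cite{wiegold1} that a nontrivial finite group has
logarithmic growth rate if it is perfect, and linear growth rate otherwise.
Wiegold and John Wilson showed in \cite{ww} that the gap between the two
cases has nothing to do with finiteness: a finitely generated group has
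$d_{\m G}(n)\in O(\log n)$ if it is perfect and $d_{\m G}(n)\in\Theta(n)$
if it is not. Martyn Quick and Nik Ru\v skuc obtained analogous results for
rings, modules, algebras and Lie algebras in \cite{qr}. All of these
structures have an underlying group.

\subsection{Growth rates of semigroups}
In the 1987 paper \cite{wiegold_sem}, Wiegold finds a trichotomy for finite
semigroups. If $\m S$ is a finite monoid with group of units $\m G$, then
\begin{equation}\label{wiegold_formula}
d_{\m S}(n)=d_{\m G}(n)+\rho n,
\end{equation}
where $\rho$ is the least number of elements that generate $\m S$ together
with $G$. Thus the growth is at most logarithmic, or it is linear. A finite
semigroup without identity has exponential growth, a case taken further by
Poll\'ak in \cite{pollak}.

These results depend on finiteness. In an infinite monoid the nonunits need
not form an ideal, and the group of units may carry no information.
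Robertson, Ru\v skuc and Wiegold \cite{rrw} determined when a direct product
of semigroups is finitely generated. Hyde, Loughlin, Quick, Ru\v skuc and
Wallis \cite{hlqrw} studied growth rates of infinite semigroups. They
treated several families, among them the polycyclic monoids, and showed that
an infinite semigroup without identity can have linear or slower growth.
As far as we know, it has remained open whether a semigroup can have a
growth rate such as $(\log n)^2$, $\sqrt n$, $n^2$ or $2^{\sqrt n}$. The
first two seem to be open even for monoids.

\subsection{Growth rates of general algebras}
Keith Kearnes, Emil Kiss and \'Agnes Szendrei show in \cite{kks1} that,
apart from trivial conditions on the initial values, every increasing
function is the growth rate of a countable algebra. They ask which
identities restrict growth, and prove that a set of basic identities does so
exactly when it entails a pointed cube term. In \cite{kks2} they extend
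Wiegold's theorem on finite groups to finite algebras with a cube term.
Dmitriy Zhuk \cite{zhuk} proved that the growth rate of a finite algebra is
either polynomially bounded or exponential, and by \cite{kks1} polynomial
growth of every integer degree occurs. The associative law is not basic, and
semigroups need not have cube terms, so these results say little about
infinite semigroups.

\subsection{Our work}
Let $\m S$ be a semigroup such that $\m S^2$ is finitely generated. (If it
is not, then $d_{\m S}(n)$ is infinite for all $n\geq 2$.) In
Definition~\ref{invariants} we read off from $\m S$ two integers, $b\geq 1$
and $c\geq 0$. We prove the following.
\begin{enumerate}
\item[(1)] We have $d_{\m S}(n)\in\Omega(b^n)$. If $c>0$, then
$d_{\m S}(n)$ is asymptotically equivalent to $cnb^{n-1}$, while if $c=0$,
then $d_{\m S}(n)\in O(b^n\log n)$ (Theorem~\ref{main}). In particular,
$d_{\m S}(n)$ lies in
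\[
O(\log n),\qquad \Theta(n)\qquad\text{or}\qquad 2^{\Theta(n)}.
\]
\item[(2)] We have $b=1$ if and only if $gS=S=Sh$ for some $g,h\in S$.
In this case, which includes all finitely generated monoids,
\[
cn\leq d_{\m S}(n)\leq cn+d_{\m S}(2)\lceil\log_2 n\rceil
\qquad(n\geq 2)
\]
(Theorem~\ref{linear}).
\item[(3)] If $d_{\m S}(n)<2^n-1$ for a single value of $n$, then the growth
rate is at most linear. If $d_{\m S}(n)<n$ for a single value of $n$, then
it is at most logarithmic (Corollary~\ref{trichotomy}).
\item[(4)] Item (1) does not extend to semigroups with additional
operations. Every increasing subadditive function is the growth rate of a
countable expansion of a commutative monoid (Theorem~\ref{expansions}).
\end{enumerate}

The heart of the paper is the upper bound in Item (2). For a perfect group,
the logarithmic bound comes from the fact that a commutator is trivial
whenever one of its arguments is, so that commutators can intersect sets of
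coordinates. This use of commutators is classical; see \cite{mr,ww}.
A semigroup has no commutators, and may have no identity element. We replace
them by a calculus on four coordinates, each used as a stack. It was
suggested by the familiar fact that two stacks can simulate a tape
\cite{hu}. The obstruction to this calculus is measured by an abelian group
$H(\m S)$, which equals $\m G/[\m G,\m G]$ for a group $\m G$, but in general
does not come from a homomorphic image of $\m S$.

We claim no novelty for the finite case of Items (1)--(3). Our results do
not settle Problems 6.1--6.3 of \cite{kks1}, which concern finite algebras,
and they do not determine which functions in $O(\log n)$ are growth rates of
semigroups.

\section{Preliminaries}

\subsection{Notation}
We put $[n]=\{1,\ldots,n\}$, and write $\hat a$ for the constant tuple
$(a,\ldots,a)$. Generation always means generation as a semigroup, except
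when we speak of the abelian groups defined below. The symbol $\m S^n$
denotes a direct power, and $SS$ denotes the set of all products of two
elements. We write $\Sone$ for $S$ with a new identity element $1$ adjoined,
and call $x$ a \emph{factor} of $y$ if $y\in\Sone x\Sone$.

Suppose that $\m S$ is generated by a finite set $X$. Every element lies in
$x\Sone$ for some $x\in X$. Hence there are only finitely many maximal
principal right ideals, and they cover $S$. The same holds for left ideals
and for two-sided ideals. Let $r$, $\ell$ and $k$ be the numbers of maximal
principal right, left and two-sided ideals, respectively.

Let $J_1,\ldots,J_k$ be the sets of generators of the $k$ maximal principal
ideals, and let $J=J(\m S)$ be their union. By maximality,
\begin{equation}\label{factors}
\text{every factor of an element of $J_i$ belongs to $J_i$.}
\end{equation}
If $x\in J_i$ lies in the maximal principal right ideal $g\Sone$, then
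$g\in J_i$. Thus each $J_i$ contains a generator of a maximal principal
right ideal. It follows that $k\leq r$, and dually that $k\leq\ell$.

A function $\chi$ from $J$ to an abelian group is \emph{additive} if
\[
\chi(xy)=\chi(x)+\chi(y)\qquad\text{whenever $xy\in J$.}
\]
Let $\eta\colon J\to H$ be the universal additive function. That is,
$H=H(\m S)$ is the abelian group with generators $\eta(x)$, $x\in J$, and
these equations as defining relations. By (\ref{factors}), $H$ is generated
by the finite set $\eta(X\cap J)$. Moreover $H=H_1\oplus\cdots\oplus H_k$,
where $H_i$ is defined in the same way from $J_i$ alone.

\begin{df}\label{invariants}
Let $\m S$ be a finitely generated semigroup. Let $\alpha$ be the least
number of generators of the abelian group $H$. Let $\rho$ be the least size
of a set $Y$ such that $J\cup Y$ generates $\m S$. If $SS=S$, put
\[
b=\max\{r,\ell\},\qquad
c=\begin{cases}\alpha+\rho&\text{if $k=b$,}\\ 0&\text{if $k<b$.}\end{cases}
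\]
If $SS\neq S$ and $\m S$ is finite, put $b=|S|$ and $c=0$.
\end{df}

\subsection{Easy estimates}
The first lemma is well known (cf.\ \cite{rrw}). It shows that the case
omitted from Definition~\ref{invariants} does not concern us.

\begin{lm}\label{indecomposable}
Suppose that $SS\neq S$. If $\m S$ is infinite, then $\m S^2$ is not
finitely generated. If $\m S$ is finite, then
$|S|^n-(|S|-1)^n\leq d_{\m S}(n)\leq|S|^n$.
\end{lm}

\begin{proof}
A tuple with an entry outside of $SS$ is not a product, so it belongs to
every generating set.
\end{proof}

The first bound in the next theorem is a variant of
\cite[Theorem~5.5.2]{kks1}.

\begin{thm}\label{lower}
If $\m S$ is finitely generated and $SS=S$, then
\[
d_{\m S}(n)\geq b^n\qquad\text{and}\qquad
d_{\m S}(n)\geq(\alpha+\rho)nk^{n-1}.
\]
\end{thm}

\begin{proof}
Let $G$ generate $\m S^n$. Take a tuple $\wec g$ whose entries generate
maximal principal right ideals, and write it as a product of members of $G$.
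The entries of the first factor generate the same right ideals as the
corresponding entries of $\wec g$. Hence $|G|\geq r^n$, and dually
$|G|\geq\ell^n$.

For $\wec i\in[k]^n$, put $J_{\wec i}=J_{i_1}\times\cdots\times J_{i_n}$
and $H_{\wec i}=H_{i_1}\times\cdots\times H_{i_n}$. Let $y\in J_i$, and
write $y=y'y''$. By (\ref{factors}) we have $y'=uyv$ for some
$u,v\in\Sone$. For $z=vy''$ we get $y=uyz$, so $yz\in J_i$ and
$\eta(y)=\eta(yz)-\eta(z)$. Thus $H_i$ is generated by differences of
elements of $\eta(J_i)$, and consequently $H_{\wec i}$ is generated by the
coordinatewise image of $J_{\wec i}$. By (\ref{factors}), each tuple in
$J_{\wec i}$ is a product of members of $G\cap J_{\wec i}$. So the image of
$G\cap J_{\wec i}$ already generates $H_{\wec i}$.

Choose a prime $p$ such that $H/pH$ has dimension $\alpha$, and let
$\alpha_i$ be the dimension of $H_i/pH_i$. Then
$|G\cap J_{\wec i}|\geq\alpha_{i_1}+\cdots+\alpha_{i_n}$. Summing over
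$\wec i$ gives $|G\cap J^n|\geq\alpha nk^{n-1}$.

Now fix a coordinate $m$, and a set $J_{i_j}$ for each coordinate $j\neq m$.
Consider the tuples whose $j$-th entry lies in $J_{i_j}$ for all $j\neq m$.
Each of them is a product of members of $G$ of the same kind. Hence the
$m$-th entries of the members of $G$ of this kind generate $\m S$, and so at
least $\rho$ of those entries lie outside of $J$. The $nk^{n-1}$ choices
yield pairwise disjoint subsets of $G\setminus J^n$. Therefore
$|G\setminus J^n|\geq\rho nk^{n-1}$.
\end{proof}

For a first upper bound we build a tuple one coordinate at a time, while the
other coordinates are multiplied by elements that have no effect. The
factorization plays the role that a pointed cube term plays in
\cite[Subsection~5.2]{kks1}.

\begin{lm}\label{sweep}
Let $\m S$ be finitely generated, with $SS=S$. There are sets
$E,F\subseteq J$ of size at most $k$, a set $U$ consisting of one generator
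of each maximal principal right ideal, and a set $V$ consisting of one
generator of each maximal principal left ideal, such that
\begin{enumerate}
\item[(1)] $US=S=SV$, and
\item[(2)] if $X$ is any generating set for $\m S$, then $\m S^n$ is
generated by
\[
U^n\;\cup\;V^n\;\cup\;\bigcup_{m=1}^n F^{m-1}\times X\times E^{n-m}.
\]
\end{enumerate}
In particular, $d_{\m S}(n)\leq r^n+\ell^n+d_{\m S}(1)\,nk^{n-1}$.
\end{lm}

\begin{proof}
Let $g\Sone$ be a maximal principal right ideal, and write $g=st$.
Maximality gives $s\in g\Sone$, so $g\in gS$. Thus $g\Sone=gS$, and Item (1)
holds for any choice of $U$ and, dually, of $V$.

For each $i\in[k]$ choose $a_i\in J_i$ generating a maximal principal right
ideal, and choose $e_i$ with $a_ie_i=a_i$. Let $E=\{e_1,\ldots,e_k\}$, which
is a subset of $J$ by (\ref{factors}). If $g\Sone$ is any maximal principal
right ideal, then $g=ua_iv$ for some $i$ and some $u,v\in\Sone$. The element
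$ua_i$ generates the same right ideal, and $ua_ie_i=ua_i$. So we may choose
$U$ in such a way that each $g\in U$ satisfies $ge=g$ for some $e\in E$.
Dually, we choose $F$ and $V$ so that each $h\in V$ satisfies $fh=h$ for
some $f\in F$.

Given $\wec s\in S^n$, write $s_j=g_jt_jh_j$ with $g_j\in U$, $t_j\in S$
and $h_j\in V$. Choose $e'_j\in E$ and $f'_j\in F$ with $g_je'_j=g_j$ and
$f'_jh_j=h_j$. For each $m$ there is a product $\wec w_m$ of tuples of the
form
\[
(f'_1,\ldots,f'_{m-1},x,e'_{m+1},\ldots,e'_n),\qquad x\in X,
\]
whose $m$-th entry is $t_m$. The $j$-th entry of
$\wec g\wec w_1\cdots\wec w_n\wec h$ is the product of $g_j$, a power of
$e'_j$, $t_j$, a power of $f'_j$, and $h_j$, in this order. So it equals
$s_j$.
\end{proof}

\section{Monoid-like semigroups}\label{monoidlike}

Call a semigroup \emph{monoid-like} if it has elements $g$ and $h$ such that
$gS=S=Sh$. Such a semigroup satisfies $SS=S$ and $r=\ell=k=1$. Conversely,
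by Lemma~\ref{sweep}~(1), a finitely generated semigroup with $b=1$ is
monoid-like. Throughout this section, $\m S$ is a finitely generated
monoid-like semigroup and $g,h$ are fixed. Here
\[
J=\{x\in S\;|\;\Sone x\Sone=S\}=\{x\in S\;|\;SxS=S\}
\]
and $c=\alpha+\rho$.

\subsection{A substitute for the units}
Let
\[
L=\{p\in S\;|\;Sp=S\}.
\]
In a monoid this is the set of left invertible elements. A reader interested
only in monoids may take $g$ and $h$ to be the identity element in what
follows.

\begin{lm}\label{L}
\mbox{}
\begin{enumerate}
\item[(1)] $L$ is closed under multiplication, and $h\in L\subseteq J$.
If $x\in\Sone$, $p\in S$ and $xp\in L$, then $p\in L$.
\item[(2)] For every $z\in J$ there is $p\in L$ such that $zp\in L$.
\item[(3)] The map $\eta\colon J\to H$ is surjective.
\end{enumerate}
\end{lm}

\begin{proof}
Item (1) follows from the definitions. For (2), write $h=uzv$ with
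$u,v\in\Sone$, and put $p=vh$. Then $uzp=hh\in L$, so $zp$ and $p$ belong to
$L$ by (1).

For (3), note that $\eta(L)$ is closed under addition, and that it generates
$H$ by (2). Hence every element of $H$ has the form $\eta(q)-\eta(p)$ with
$p,q\in L$. Choose $z$ with $zp=q$. Then $z\in J$ and
$\eta(z)=\eta(q)-\eta(p)$.
\end{proof}

\subsection{Four stacks}\label{stacks}
For $z\in\Sone$ and $I\subseteq[n]$, let $z^I\in(\Sone)^n$ be the tuple
whose entries are $z$ on $I$ and $1$ elsewhere. Let $T$ be a subsemigroup of
$\m S^n$ that contains all constant tuples. Call a set $I\subseteq[n]$
\emph{good} for $T$ if $T$ contains every tuple of $S^n$ that is constant on
$I$ and constant on the complement of $I$. Put
\[
N(T)=\{\wec s\in(\Sone)^n\;|\;\hat h\wec s\in T\hat h\}.
\]

\begin{lm}\label{N}
\mbox{}
\begin{enumerate}
\item[(1)] $N(T)$ is a submonoid of $(\Sone)^n$.
\item[(2)] If $\wec s\in N(T)$, then $\hat g\wec s\in T$.
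\item[(3)] If $I$ is good, then $z^I\in N(T)$ for all $z\in S$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose $f$ with $fh=h$. Then $\hat f\hat h=\hat h$, so $\hat 1\in N(T)$.
If $\wec t\hat h=\hat h\wec s$ and $\wec t'\hat h=\hat h\wec s'$, then
$\wec t\wec t'\hat h=\hat h\wec s\wec s'$. This proves (1).

For (2), choose $q$ with $qh=g$. If $\hat h\wec s=\wec t\hat h$ with
$\wec t\in T$, then $\hat g\wec s=\hat q\wec t\hat h\in T$.

For (3), choose $a$ with $ah=hz$. The tuple $\wec t$ with entries $a$ on $I$
and $f$ elsewhere belongs to $T$, and $\wec t\hat h=\hat hz^I$.
\end{proof}

By Lemma~\ref{L}~(3), we may fix a set $Z\subseteq S$ of size at most $c$
such that
\begin{equation}\label{Z}
\text{$J\cup Z$ generates $\m S$, and $\eta(Z\cap J)$ generates $H$.}
\end{equation}
When $c=0$ this set is empty, and the hypothesis about $Z$ in the next
theorem is vacuous.

\begin{thm}\label{intersection}
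Let $T$ be a subsemigroup of $\m S^n$ that contains the constant tuples,
and suppose that $z^{\{i\}}\in N(T)$ for all $z\in Z$ and $i\in[n]$.
If $I$ and $I'$ are good for $T$, then so is $I\cap I'$.
\end{thm}

\begin{proof}
The sets $I$ and $I'$ divide $[n]$ into four \emph{corners}, some of which
may be empty:
\[
C_1=I\cap I',\quad C_2=[n]\setminus(I\cup I'),\quad
C_3=I\setminus I',\quad C_4=I'\setminus I.
\]
If $i\in\{1,2\}$ and $j\in\{3,4\}$, then $C_i\cup C_j$ is $I$, $I'$, or the
complement of one of them. Hence it is good.

We write elements of $(\Sone)^4$ in the form $\wec w=(w_1,w_2;w_3,w_4)$,
and let $\wec w^*\in(\Sone)^n$ be the tuple whose entries on $C_i$ equal
$w_i$. Define
\[
\wec w\to\wec w'\qquad\text{if}\qquad
\wec t\,\hat h\,\wec w^*=\hat h\,(\wec w')^*\text{ for some $\wec t\in T$.}
\]
This relation is reflexive and transitive. It is also stable under right
multiplication:
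\begin{equation}\label{right}
\wec w\to\wec w'\quad\text{implies}\quad\wec w\wec u\to\wec w'\wec u
\qquad\text{for all $\wec u\in(\Sone)^4$.}
\end{equation}
We write $\wec w\leftrightarrow\wec w'$ if both $\wec w\to\wec w'$ and
$\wec w'\to\wec w$.

We have $\wec w\to\wec w'$ whenever $\wec w'$ is obtained from $\wec w$ by
one of the following moves. In the first two, $i\in\{1,2\}$ and
$j\in\{3,4\}$.
\begin{enumerate}
\item[(a)] Multiply both $w_i$ and $w_j$ on the left by the same element
$z\in S$.
\item[(b)] If $w_i=pv_i$ and $w_j=pv_j$, where $p\in L$ and
$v_i,v_j\in\Sone$, replace $w_i$ by $v_i$ and $w_j$ by $v_j$.
\item[(c)] Multiply any one entry on the left by an element $z\in Z$.
\end{enumerate}
Indeed, (a) follows from Lemma~\ref{N}~(3), and (c) follows from the
hypothesis and Lemma~\ref{N}~(1). For (b), note that $hp\in L$, so there is
$a\in S$ with $ahp=h$. Take for $\wec t$ the tuple whose entries are $a$ on
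the good set $C_i\cup C_j$ and $f$ elsewhere, where $fh=h$.

One may picture the four entries as stacks with their tops on the left.
An element of $L$ can be pushed onto, or popped from, two stacks on opposite
sides of the semicolon at the same time. This allows us to pass it between
two stacks on the same side. Namely, for $p\in L$,
\begin{equation}\label{transfer}
(pw_1,w_2;w_3,w_4)\leftrightarrow(pw_1,pw_2;pw_3,w_4)
\leftrightarrow(w_1,pw_2;w_3,w_4).
\end{equation}

For $p,q\in L$, write $p\sim q$ if $(p,1;1,1)\leftrightarrow(q,1;1,1)$.
By (\ref{right}), if $p\sim q$, then a prefix $p$ of the first entry may be
replaced by $q$, whatever the other entries are.

\begin{clm}\label{commutative}
The relation $\sim$ is a congruence of the semigroup $L$, and the quotient
is commutative and cancellative.
\end{clm}

\cproof
Let $p,q\in L$. Applying (\ref{transfer}) to $p$, then to $q$, and then to
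the single element $qp\in L$, we get
\[
(pq,1;1,1)\leftrightarrow(q,p;1,1)\leftrightarrow(1,qp;1,1)
\leftrightarrow(qp,1;1,1).
\]
Thus $pq\sim qp$. The equivalence relation $\sim$ is stable under right
multiplication by (\ref{right}), so it is also stable under left
multiplication. Finally, if $p,p',q\in L$ and $qp\sim qp'$, then
\[
(p,1;1,1)\leftrightarrow(qp,1;q,1)\leftrightarrow(qp',1;q,1)
\leftrightarrow(p',1;1,1),
\]
so $p\sim p'$.
\cqed

A commutative cancellative semigroup embeds in an abelian group. Hence there
is a homomorphism $\pi$ from $L$ to an abelian group $K$ whose kernel is
$\sim$.

\begin{clm}\label{increment}
If $z\in S$ and $p,q,zp,zq\in L$, then
$\pi(zp)-\pi(p)=\pi(zq)-\pi(q)$.
\end{clm}

\cproof
We have
\[
\begin{array}{rll}
(q\cdot zp,\,1;\,1,\,1)
&\to\;(q\cdot zp,\,p;\,p,\,1)&\text{by (a),}\\
&\to\;(zq\cdot zp,\,p;\,zp,\,1)&\text{by (a),}\\
&\to\;(zp\cdot zq,\,p;\,zp,\,1)&\text{by Claim~\ref{commutative},}\\
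&\to\;(zq,\,p;\,1,\,1)&\text{by (b),}\\
&\to\;(p\cdot zq,\,1;\,1,\,1)&\text{by (\ref{transfer}).}
\end{array}
\]
Interchanging $p$ and $q$ gives the reverse arrow. Thus
$q\cdot zp\sim p\cdot zq$, and the claim follows on applying $\pi$.
\cqed

\begin{clm}\label{vanish}
If $z\in J$ and $p,zp\in L$, then $zp\sim p$.
\end{clm}

\cproof
By Lemma~\ref{L}~(2) and Claim~\ref{increment}, the rule
\[
\delta(z)=\pi(zp)-\pi(p),\qquad\text{where $p,zp\in L$,}
\]
defines a function $\delta\colon J\to K$. We must show that $\delta=0$.

Suppose that $xy\in J$, and choose $p\in L$ with $xyp\in L$. Then $yp\in L$
by Lemma~\ref{L}~(1), so
\[
\delta(xy)=\bigl(\pi(xyp)-\pi(yp)\bigr)+\bigl(\pi(yp)-\pi(p)\bigr)
=\delta(x)+\delta(y).
\]
Thus $\delta$ is additive, and it factors through $\eta$. By (\ref{Z}), it
suffices to show that $\delta$ vanishes on $Z\cap J$.

Let $z\in Z\cap J$ and $p,zp\in L$. Move (c) gives
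$(p,1;1,1)\to(zp,1;1,1)$. Conversely, using (a), (c), (b) and
(\ref{transfer}) in turn,
\[
(zp,1;1,1)\to(zp,p;p,1)\to(zp,p;zp,1)\to(1,p;1,1)\to(p,1;1,1).
\]
Hence $zp\sim p$ and $\delta(z)=0$.
\cqed

Now let $z\in J$ be arbitrary, and choose $p\in L$ with $zp\in L$. Using
(a) twice, then Claim~\ref{vanish}, and then (b), we obtain
\[
(1,1;1,1)\to(p,1;1,p)\to(zp,1;z,p)\to(p,1;z,p)\to(1,1;z,1).
\]
This says that $z^{C_3}\in N(T)$. The same holds for $z\in Z$ by (c).
Since $J\cup Z$ generates $\m S$ and $N(T)$ is a monoid, it holds for all
$z\in S$.

By replacing $I$ or $I'$ or both with their complements, we can make any of
the four corners play the role of $C_3$. Hence $N(T)$ contains every tuple
of $S^n$ that is constant on each corner. By Lemma~\ref{N}~(2) and the
equality $gS=S$, the same is true of $T$. In particular, $I\cap I'$ is good.
\end{proof}

\begin{cor}\label{separate}
Let $T$ be as in Theorem~\ref{intersection}. If any two elements of $[n]$
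are separated by a good set, then $T=S^n$.
\end{cor}

\begin{proof}
The good sets are closed under complementation and intersection, so all
singletons are good. Items (3) and (1) of Lemma~\ref{N} give
$S^n\subseteq N(T)$, and Item (2) then gives $S^n=\hat gS^n\subseteq T$.
\end{proof}

\subsection{Logarithmic and linear growth}

\begin{thm}\label{linear}
If $\m S$ is a finitely generated monoid-like semigroup, then
\[
cn\leq d_{\m S}(n)\leq cn+d_{\m S}(2)\lceil\log_2 n\rceil
\qquad\text{for all $n\geq 2$.}
\]
\end{thm}

\begin{proof}
The lower bound is Theorem~\ref{lower}, and $d_{\m S}(2)$ is finite by
Lemma~\ref{sweep}.

Using binary digits, choose $\lceil\log_2 n\rceil$ nonempty proper subsets
of $[n]$ that separate its elements. For each of these sets $I$, the tuples
that are constant on $I$ and on its complement form a copy of $\m S^2$.
Choose $d_{\m S}(2)$ generators for that copy. Next, for each $z\in Z$ and
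$i\in[n]$, choose a tuple $\wec t\in S^n$ with
$\wec t\hat h=\hat hz^{\{i\}}$. This is possible because $Sh=S$.

We have chosen at most $cn+d_{\m S}(2)\lceil\log_2 n\rceil$ tuples. The
subsemigroup they generate satisfies the hypotheses of
Corollary~\ref{separate}, so it is all of $\m S^n$.
\end{proof}

Thus the role of the perfect groups is played by the monoid-like semigroups
that are generated by $J$ and have no nonzero additive function on $J$.
For these we can say slightly more.

\begin{cor}\label{perfect}
If $\m S$ is finitely generated and monoid-like, and $c=0$, then
$d_{\m S}(mn)\leq d_{\m S}(m)+d_{\m S}(n)$ for all $m$ and $n$, and
$d_{\m S}(n)/\log n$ converges to a finite limit.
\end{cor}

\begin{proof}
Index the coordinates of $\m S^{mn}$ by $[m]\times[n]$. The tuples that
depend only on the first index form a copy of $\m S^m$, and those that
depend only on the second form a copy of $\m S^n$. By
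Corollary~\ref{separate}, these two copies generate $\m S^{mn}$. This proves
the inequality. Since $d_{\m S}$ is increasing, it follows that
$d_{\m S}(n)\leq d_{\m S}(m)\lceil\log_m n\rceil$ for $m,n\geq 2$. Hence
$d_{\m S}(n)/\log n$ converges to $\inf_{m\geq 2}d_{\m S}(m)/\log m$.
\end{proof}

\begin{exmp}
For a group we have $J=S$ and $\rho=0$, and $H$ is the abelianization. So
Theorem~\ref{linear} contains the Wiegold--Wilson dichotomy. For a finite
monoid, $J$ is the group of units. Adjoining a zero to a nontrivial finite
perfect group and applying (\ref{wiegold_formula}) shows that the
logarithmic term in Theorem~\ref{linear} is needed even when $c>0$.

The polycyclic monoid of rank $m\geq 2$ is the monoid with zero presented by
generators $x_1,\ldots,x_m,y_1,\ldots,y_m$ and relations $x_iy_i=1$ and
$x_iy_j=0$ for $i\neq j$. It has no nontrivial commutative image, since in
such an image $1=x_1y_1x_2y_2=x_1y_2x_2y_1=0$. Nevertheless its growth is
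linear (cf.\ \cite{hlqrw}). Here $J$ is the set of nonzero elements and
$\rho=0$, while exponent sums show that $H\cong\mathbb Z^m$. So $c=m$.
\end{exmp}

\section{Arbitrary semigroups}

We reduce the general case to Theorem~\ref{linear}, applied to a product of
monoid-like semigroups built from the sets $J_i$.

\subsection{Products of monoid-like semigroups}

\begin{lm}\label{product}
Let $\m S$ and $\m S'$ be finitely generated monoid-like semigroups, each
with $\rho=0$. Then $\m S\times\m S'$ is a finitely generated monoid-like
semigroup with $\rho=0$, and
$H(\m S\times\m S')\cong H(\m S)\oplus H(\m S')$.
\end{lm}

\begin{proof}
We use primes for the objects associated with $\m S'$. The product is
monoid-like, and the elements that generate it as an ideal are those of
$J\times J'$. Choose finite generating sets $X\subseteq J$ and
$X'\subseteq J'$, and elements with $g'e'=g'$ and $fh=h$. As in the proof of
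Lemma~\ref{sweep}, the product is generated by $(g,g')$, $(h,h')$,
$X\times\{e'\}$ and $\{f\}\times X'$. All of these lie in $J\times J'$, so
the product is finitely generated and has $\rho=0$.

To prove the last statement, it suffices to show that each additive function
$\chi$ on $J\times J'$ can be written uniquely as
$\chi(x,x')=\varphi(x)+\varphi'(x')$, where $\varphi$ and $\varphi'$ are
additive. Uniqueness holds because a constant additive function is zero.

If $x\in J$, then $hx\in J$, since $ShxS=SxS=S$. The same is true in
$\m S'$. Choose $f'$ with $f'h'=h'$, and for each $x\in J$ choose $a_x$ with
$a_xh=hx$. For every $x'\in J'$ we have
\[
(h,h')(x,x')=(a_x,f')(h,h'x')\in J\times J'.
\]
Hence $\chi(x,x')=\varphi(x)+\varphi'(x')$, where
$\varphi(x)=\chi(a_x,f')-\chi(h,h')$ and $\varphi'(x')=\chi(h,h'x')$.
If $xy\in J$ and $x'y'\in J'$, then the additivity of $\chi$ gives
\[
\varphi(xy)-\varphi(x)-\varphi(y)
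=-\bigl(\varphi'(x'y')-\varphi'(x')-\varphi'(y')\bigr).
\]
Both sides must therefore equal a constant $\gamma$. The functions
$\varphi+\gamma$ and $\varphi'-\gamma$ are additive, and their sum is
$\chi$.
\end{proof}

\subsection{The trichotomy}

\begin{thm}\label{main}
Let $\m S$ be a semigroup such that $\m S^2$ is finitely generated, and let
$b$ and $c$ be as in Definition~\ref{invariants}. Then
$d_{\m S}(n)\in\Omega(b^n)$, and
\begin{enumerate}
\item[(1)] if $c>0$, then $d_{\m S}(n)=cnb^{n-1}+O(\sqrt n\,b^n)$;
\item[(2)] if $c=0$, then $d_{\m S}(n)\in O(b^n\log n)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{indecomposable} we may assume that $SS=S$. Then
Theorem~\ref{lower} supplies all the required lower bounds. If $k<b$, then
$c=0$, and Lemma~\ref{sweep} gives $d_{\m S}(n)\in O(b^n)$. So assume that
$k=b$, which means that $r=\ell=k$.

Let $U$ and $V$ be as in Lemma~\ref{sweep}. Each $J_i$ contains a generator
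of a maximal principal right ideal, and $r=k$. Hence $U$ consists of one
element $g_i$ from each $J_i$. Similarly, $V$ consists of one element $h_i$
from each $J_i$. Now apply Lemma~\ref{sweep}~(2) with $X=J\cup Y$, where
$|Y|=\rho$. It shows that
\begin{equation}\label{reduction}
\text{$\m S^n$ is generated by $J^n$ and at most $\rho nb^{n-1}$ further
tuples.}
\end{equation}
It remains to generate the tuples in $J^n$.

If $J_i$ is closed under multiplication, let $\m P_i$ be the semigroup
$J_i$. Otherwise, let $\m P_i$ be $J_i\cup\{0\}$, where each product that
falls outside of $J_i$ is declared to be $0$. By (\ref{factors}), $\m P_i$
is a semigroup, and it is generated by a finite subset of $J_i$. From
$US=S=SV$ and (\ref{factors}) we get $J_i\subseteq g_iJ_i$ and
$J_i\subseteq J_ih_i$. So $\m P_i$ is monoid-like. Each element of $J_i$ is
a factor of $g_i$ in $\m P_i$, again by (\ref{factors}). Therefore
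$J(\m P_i)=J_i$ and $H(\m P_i)=H_i$.

By Lemma~\ref{product}, the semigroup
$\m P=\m P_1\times\cdots\times\m P_b$ is finitely generated and monoid-like,
it has $\rho=0$, and $H(\m P)\cong H$. Theorem~\ref{linear} yields a
constant $C$ such that
\[
d_{\m P}(m)\leq\alpha m+C\log n
\qquad\text{whenever $1\leq m\leq n$ and $n\geq 2$.}
\]

For $\wec i\in[b]^n$, let $m(\wec i)$ be the largest number of times that
any one symbol occurs in $\wec i$. The semigroup
$\m P_{i_1}\times\cdots\times\m P_{i_n}$ is a homomorphic image of
$\m P^{m(\wec i)}$, so it has a generating set of size at most
$\alpha m(\wec i)+C\log n$. Discard the generators in which an adjoined zero
occurs, and regard the others as elements of $\m S^n$. They generate a
subsemigroup containing $J_{i_1}\times\cdots\times J_{i_n}$.

For a uniformly random $\wec i\in[b]^n$, the number of occurrences of a
given symbol has mean $n/b$ and variance at most $n$. Hence the average of
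$m(\wec i)$ is at most $n/b+b\sqrt n$. Summing over $\wec i$ and using
(\ref{reduction}), we obtain
\[
d_{\m S}(n)\leq(\alpha+\rho)nb^{n-1}
+\bigl(\alpha b\sqrt n+C\log n\bigr)b^n.
\]
This proves both (1) and (2).
\end{proof}

\begin{cor}\label{trichotomy}
Let $\m S$ be a semigroup such that $\m S^2$ is finitely generated.
Exactly one of the following holds.
\begin{enumerate}
\item[(1)] $\m S$ is monoid-like, $J$ generates $\m S$, and $H=0$.
Then $d_{\m S}(n)\in O(\log n)$.
\item[(2)] $\m S$ is monoid-like, and either $J$ does not generate $\m S$
or $H\neq 0$. Then $d_{\m S}(n)\in\Theta(n)$, and $d_{\m S}(n)\geq n$ for
every $n$.
\item[(3)] $\m S$ is not monoid-like. Then $d_{\m S}(n)\in 2^{\Theta(n)}$,
and $d_{\m S}(n)\geq 2^n-1$ for every $n$.
\end{enumerate}
\end{cor}

\begin{proof}
The estimates in (1) and (2) follow from Theorems~\ref{lower} and
\ref{linear}. In (3) we have $b\geq 2$, so the estimates follow from
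Lemma~\ref{indecomposable} and Theorems~\ref{lower} and \ref{main}.
\end{proof}

\begin{exmp}
Let $\m G$ be a finite group and let $b\geq 2$. Let $\m S$ be the disjoint
union of $b$ copies of $\m G$ and a zero, where elements of different copies
multiply to zero. The sets $J_i$ are the copies of $G$, and $J^n$ generates
$\m S^n$. By (\ref{factors}), each of the $b^n$ copies of $\m G^n$ in $J^n$
must be generated separately. Hence $d_{\m S}(n)=b^nd_{\m G}(n)$. Taking
$\m G$ to be trivial, nontrivial and perfect, or imperfect, we see that each
of the orders $b^n$, $b^n\log n$ and $nb^n$ occurs.
\end{exmp}

\section{Additional operations}

\subsection{Expansions of monoids}
Wiegold's theorem on finite groups remains true when further operations are
added \cite{qr,kks2}. We now show that Corollary~\ref{trichotomy} does not,
even for commutative monoids. The construction adds a unit element to the
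one used for \cite[Theorem~3.2.1]{kks1}, but it needs a different proof of
the lower bound.

\begin{thm}\label{expansions}
Let $D$ be an increasing function from the positive integers to the positive
integers such that $D(m+n)\leq D(m)+D(n)$ for all $m$ and $n$. There is a
countable expansion of a commutative monoid whose growth rate is $D$.
\end{thm}

\begin{proof}
For each $m\geq 1$, let $[z^m_{i,j}]$ be an $m\times D(m)$ matrix of new
symbols. Let $A$ consist of all of these symbols and one more, $1$. Define a
partial product on $A$ by $1\cdot x=x\cdot 1=x$. For each $m$ and each
$\wec a\in A^m$, define a $D(m)$-ary partial operation $F_{\wec a}$, whose
domain is the set of rows of the $m$-th matrix and whose value at the $i$-th
row is $a_i$. Call the resulting partial algebra $\m A$.

The one-point completion of a partial algebra is obtained by adjoining an
absorbing element $0$, which is the value of every previously undefined
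operation, together with a flat meet operation. By
\cite[Corollary~3.1.3]{kks1}, it has the same growth rate as the partial
algebra. The completion of $\m A$ is a commutative monoid under its product.
So it suffices to prove that $d_{\m A}=D$. The columns of the $n$-th matrix
generate $\m A^n$, hence $d_{\m A}(n)\leq D(n)$.

Let $G$ be a finite generating set for $\m A^n$. For $\wec a\in A^n$ and
$x\in A$, let $v(\wec a,x)\in\mathbb Q^n$ be the characteristic vector of
the set of coordinates at which $\wec a$ equals $x$. Let $G_{m,j}$ be the
set of tuples in $G\setminus\{\hat 1\}$ whose entries other than $1$ all
come from column $j$ of the $m$-th matrix. These sets are pairwise disjoint.
For each $m$ choose $j(m)$ so that $\mu_m=|G_{m,j(m)}|$ is least. Then
\begin{equation}\label{count}
\sum_m\mu_mD(m)\leq|G|.
\end{equation}
Let $W\leq\mathbb Q^n$ be spanned by the vectors $v(\wec g,z^m_{i,j(m)})$,
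where $m\geq 1$, $i\in[m]$ and $\wec g\in G_{m,j(m)}$. Thus
$\dim W\leq\sum_m\mu_mm$. Call a tuple $\wec a$ \emph{tame} if
$v(\wec a,x)\in W$ for all $x\neq 1$.

\begin{clm}
Every tuple in $A^n$ is a product of members of $G$ and tame tuples.
\end{clm}

\cproof
The set of such products contains $G$ and is closed under the partial
product. Suppose that $F_{\wec a}$, where $\wec a\in A^m$, is defined at
such products $\wec u_1,\ldots,\wec u_{D(m)}$. Then there is a map
$\lambda\colon[n]\to[m]$ such that the $t$-th entry of $\wec u_j$ is
$z^m_{\lambda(t),j}$ for all $t$ and $j$. Each factor of $\wec u_{j(m)}$ is
tame or belongs to $G_{m,j(m)}$, and in each coordinate at most one factor
differs from $1$. So the vector $v(\wec u_{j(m)},z^m_{i,j(m)})$, which is
the characteristic vector of $\lambda^{-1}(i)$, is a sum of vectors in $W$.
The value of $F_{\wec a}$ is constant on each set $\lambda^{-1}(i)$, so it
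is tame.
\cqed

Choose $x\neq 1$ that does not occur in any member of $G$. If the tuple with
$x$ in one coordinate and $1$ elsewhere is written as a product, then it is
itself one of the factors. By the claim, it is tame. Hence
$W=\mathbb Q^n$, and $n\leq\sum_m\mu_mm$. Since $D$ is increasing and
subadditive, (\ref{count}) gives $D(n)\leq\sum_m\mu_mD(m)\leq|G|$.
\end{proof}

Problem~6.3 of \cite{kks1} asks whether a finite algebra with a two-sided
unit must have logarithmic or linear growth. Taking
$D(n)=\lceil\sqrt n\,\rceil$ in Theorem~\ref{expansions} shows that a
positive answer would have to use finiteness. For monoids,
Theorem~\ref{linear} shows that the gap between logarithmic and linear
growth is there without it.

\section{Problems}

Theorem~\ref{linear} gives only an upper bound when $c=0$.

\medskip
\noindent{\bf Problem 6.1.}
Which functions in $O(\log n)$ are, up to constant factors, growth rates of
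semigroups? Is each of them also, up to constant factors, the growth rate of
a group?

\medskip
For a finite imperfect group the growth rate is eventually an arithmetic
progression, so the logarithmic error term disappears.

\medskip
\noindent{\bf Problem 6.2.}
Let $\m S$ be finitely generated and monoid-like, with $H(\m S)\neq 0$.
Must $d_{\m S}(n)-cn$ be bounded?

\medskip
The operations added in Theorem~\ref{expansions} are unrelated to the
multiplication. One may hope that a distributive law restores the
trichotomy.

\medskip
\noindent{\bf Problem 6.3.}
Does every finitely generated semiring with $0$ and $1$ have growth rate in
$O(\log n)$ or in $\Theta(n)$?

\end{document}
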